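# Sharp tails for transversal fluctuations at every level and scale in exponential last-passage percolation and the inverse-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that a geodesic or polymer path from $(1,1)$ to $(n,n)$ deviates by $tr^{2/3}$ at level $r$ with probability at least $e^{-Ct^3}$. We determine the logarithm of this probability. It equals $-I+O(t^2)$ in exponential last-passage percolation and $-I+O(t^{5/2})$ in the inverse-gamma polymer, with an explicit rate $I\asymp t^3$. The estimate is uniform from local levels to the midpoint, and from the KPZ scale to deviations of order $r$.

## 1. Introduction

### 1.1 The models

We treat last-passage percolation (LPP) and the polymer together.

| | $a\oplus b$ | $\nu_\rho$ | $\psi(\rho)$ | $\mu$ |
|---|---|---|---|---|
| LPP | $\max(a,b)$ | $\mathrm{Exp}(\rho)$ | $-\log\rho$ | $1$ |
| polymer | $\log(e^a+e^b)$ | law of $-\log\mathrm{Gamma}(\rho)$ | $\log\Gamma(\rho)$ | any $\mu>0$ |

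In both cases $\frac{d\nu_a}{d\nu_b}(y)=e^{-(a-b)y-\psi(a)+\psi(b)}$. The law $\nu_\rho$ decreases stochastically in $\rho$ and has mean $\phi(\rho)=-\psi'(\rho)$. Put $\rho_0=\mu/2$ and $\phi_0=\phi(\rho_0)$.

Let the weights $\omega_z$ be i.i.d. with law $\nu_\mu$, and set
$$G(y\to z)=\bigoplus_{\pi}\sum_{z'\in\pi}\omega_{z'},\qquad G(z)=G((1,1)\to z),$$
where $\pi$ runs over up-right paths from $y$ to $z$.

Let $N=(n,n)$. For a path from $(1,1)$ to $N$, let $Z$ be the column in which it steps from row $r$ to row $r+1$. For $m>r$ define
$$H(i)=G(i,r)+G((i,r+1)\to N),\qquad D=\bigoplus_{i>m}H(i)-\bigoplus_{i\le m}H(i).$$
In LPP, almost surely, the geodesic has $Z>m$ exactly when $D>0$. In the polymer, the quenched measure satisfies $Q(Z>m)=1/(1+e^{-D})$. Up to a shift of coordinates, $\{Z>m\}$ is the event studied in [Sh1].

Reflection in the antidiagonal replaces $(m,r)$ by $(n-r,n-m)$, so we assume $m+r\le n$. Throughout,
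$$x=m-r,\qquad t=x/r^{2/3},\qquad \eta=x/r .$$

### 1.2 Previous results

* **Order of the exponent.** Shen [Sh1] proved the lower bound $e^{-Ct^3}$ at every level in both models, for $t\le cr^{1/3}$. It matches earlier upper bounds $e^{-ct^3}$ up to the constant.
* **The midpoint in LPP.** For $m+r=n$, Agarwal and Basu [AB] proved $\log\mathbb P(Z>m)=-(\frac13+o(1))x^3/n^2$ when $1\ll t\lesssim n^{1/40000}$, together with a pointwise version. At other macroscopic levels they proved an upper bound, which is not sharp.
* **The scaling limit.** Das, Dauvergne and Virág [DDV] proved a large deviation principle for the directed landscape geodesic. Spivak [Sp] found its one-point tail constant at each fixed time. By [DV], this gives the LPP constant in the iterated limit where first $n\to\infty$ with $r/n$ and $t$ fixed, and then $t\to\infty$.
* **Deviations of order $n$.** Alberts, Basu, Groathouse and Shen [ABGS] found the midpoint rate for general LPP. Agarwal [A] proved a large deviation principle for LPP geodesics with a variational rate function. McKeown and Nakajima [MN] found a second-order term for the corner path.

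### 1.3 Results

For $w=(w_1,w_2)\in(0,\infty)^2$ and $0<\rho<\mu$, let
$$M_w(\rho)=w_1\phi(\rho)+w_2\phi(\mu-\rho).$$
This function is strictly convex and tends to $\infty$ at both endpoints. Denote its minimizer by $\rho_w$ and its minimum by $g(w)$. Thus $g(N)=2n\phi_0$.

Let $u=(m,r)$ and $v=N-u$. For $h\in[g(u),M_u(\rho_0)]$, let $\alpha\le\beta$ be the solutions of $M_u=h$, and let $\gamma$ be the smaller solution of $M_v=g(N)-h$. Then $\gamma<\rho_0\le\alpha\le\rho_u\le\beta$. By Lemma 2.1 below, there is exactly one $h$ for which
$$\beta-\alpha=\alpha-\gamma=:\theta .$$
With this $h$, define
$$I=\int_{\rho_0}^{\beta}|M_u(\rho)-h|\,d\rho+\int_\gamma^{\rho_0}\big(g(N)-h-M_v(\rho)\big)\,d\rho. \tag{1}$$

**Theorem 1.** Fix the model and $K>1$. Let $\kappa=2$ for LPP and $\kappa=5/2$ for the polymer. There are $c,C,t_0>0$ such that the following hold whenever $r<m\le Kr$, $m+r\le n$ and $t\ge t_0$.

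**(a)** For $0\le d\le ct^2r^{1/3}$,
$$\mathbb P(D>d)\ge\exp(-I-Ct^2-C\eta d).$$

**(b)** We have $\mathbb E\,e^{\theta\min(D,0)}\le\exp(-I+Ct^\kappa)$.

**(c)** We have $ct^3\le I\le Ct^3$. With $\bar r=(m+r)/2$, uniformly in $n$,
$$I=\frac{\psi''(\rho_0)^3}{3\,\psi'''(\rho_0)^2}\cdot\frac{x^3}{\bar r^{\,2}\big(3-\sqrt{8\bar r/n}\big)^2}\,\big(1+O(\eta^2)\big). \tag{2}$$

The first factor in (2) is $1/12$ for LPP, and $\pi^6/(4704\,\zeta(3)^2)$ for the polymer with $\mu=1$.

**Corollary 2.** Under the same hypotheses, in LPP,
$$\log\mathbb P(Z>m)=-I+O(t^2).$$
In the polymer, uniformly for $\log2\le d\le t^{3/2}r^{1/3}$,
$$\log\mathbb P\big(Q(Z>m)\ge1-e^{-d}\big)=-I+O(t^{5/2}).$$
If $\theta\le1$, then also $\log\mathbb E\,Q(Z>m)=-I+O(t^{5/2})$. The condition $\theta\le1$ always holds when $\mu\le2$, and it holds for every $\mu$ when $\eta$ is small.

*Proof.* Apply Theorem 1, using $\mathbf 1_{D\ge0}\le e^{\theta\min(D,0)}$ and $1-e^{-D}\le Q(Z>m)\le e^{\min(D,0)}$. Note that $Q(Z>m)\ge\frac12$ is equivalent to $D\ge0$. Finally, $2\theta=\beta-\gamma<\mu$, and $\theta\le C\eta$ by Lemma 2.1. ∎

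Part (a) with $d=ct^2r^{1/3}$ also recovers Shen's quenched bound. That bound is printed in [Sh1] with $n^{1/3}$ in place of $r^{1/3}$. The two agree for $r\asymp n$, and $r^{1/3}$ is the scale that appears in the proof there.

**What is new.** To my knowledge, the following were not known.

1. In LPP, the sharp constant at every level, including $r=o(n)$, throughout the moderate deviation range $1\ll t\ll r^{1/3}$. The range and the power-saving error are new even at the midpoint.
2. An explicit rate for deviations $x\asymp r$ away from the midpoint.
3. The sharp constant for the inverse-gamma polymer, at any level.

In directed landscape units, the coefficient in (2) is $8/\big(3a^2(3-\sqrt{8a})^2\big)$ with $a=\bar r/n$. This limiting constant is the one determined in [Sp]. Our proof does not use the scaling limit. Since the bounds are uniform in $n$, they pass to the diagonal semi-infinite LPP geodesic, whose moderate deviation rate is therefore $(1+o(1))t^3/108$.

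We do not treat point probabilities, directions with $m/r\to\infty$, or the annealed rate when $\theta>1$.

**Method.** We combine the exponential identity of Rains [R] and Emrah–Janjigian–Seppäläinen [EJS] (see [LS] for polymers) with the invariance of passage times under RSK-type maps [NY, DOV]. Together they give the exact law of one-sided passage-time profiles under an exponential tilt. The upper bound then follows from the Harris inequality. For the lower bound we also tilt increments along the level, an idea from [BS, Sh1].

Constants depend only on the model and $K$, and $t_0$ is taken large. Since $t\le Kr^{1/3}$, both $r$ and $n$ are then large.

## 2. The rate function

We use two calculus facts, valid when $w_1/w_2$ stays in a compact subset of $(0,\infty)$. First, $\rho_w$ solves $w_1/w_2=\psi''(\mu-\rho)/\psi''(\rho)$, so it is a smooth function of $w_1/w_2$ with positive derivative. Second, a bound $M_w(\rho)\le C|w|$ confines $\rho$ to a compact subset of $(0,\mu)$, and on such a set
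$$M_w(\rho)-g(w)\asymp|w|(\rho-\rho_w)^2. \tag{3}$$

Write $\theta_0=\rho_0-\gamma$ and $\theta_1=\alpha-\rho_0$, so that $\theta=\theta_0+\theta_1$.

**Lemma 2.1.** There is a unique $h$ with $\beta-2\alpha+\gamma=0$. For this $h$,
$$\theta\asymp\rho_u-\alpha\asymp\eta,\qquad \theta_0\le C\eta\sqrt{r/n}\le Ctn^{-1/3},\qquad I\asymp t^3 .$$

*Proof.* The quantity $\beta-2\alpha+\gamma$ is continuous and strictly increasing in $h$, and it is negative at $h=g(u)$.

At $h=M_u(\rho_0)$ we have $\alpha=\rho_0$ and $M_v(\gamma)=M_v(\rho_0)$. The last equation gives
$$M_u(\mu-\gamma)-M_u(\rho_0)=\big(\phi_0-\phi(\mu-\gamma)\big)(rv_2/v_1-m)\le0,$$
because $m+r\le n$ implies $1\le v_2/v_1\le m/r$. Hence $\beta\ge\mu-\gamma=2\alpha-\gamma$ at this endpoint. This proves existence and uniqueness.

By (3), $\beta-\rho_u\asymp\rho_u-\alpha\le\rho_u-\rho_0\asymp\eta$. Also $2\theta=\beta-\gamma\ge\rho_u-\rho_0$. This proves the first estimate.

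Next, $0\le\rho_0-\rho_v\le Cx/n$, and
$$M_v(\gamma)-g(v)\le[M_u(\rho_0)-g(u)]+[M_v(\rho_0)-g(v)]\le Cr\eta^2 .$$
By (3), this gives the bound on $\theta_0$.

The integrands in (1) are nonnegative and $O(r\eta^2)$, so $I\le Cr\eta^3=Ct^3$. By convexity, $I\ge\frac12\theta(h-g(u))\ge ct^3$. ∎

The terms containing $h$ in (1) cancel, which gives
$$I=\theta_0g(N)-\int_\gamma^{\rho_0}M_v+\int_{\rho_0}^\alpha M_u-\int_\alpha^\beta M_u
=\int_\gamma^\alpha M_u-\int_\alpha^\beta M_u-\int_\gamma^{\rho_0}\big(M_N-g(N)\big). \tag{4}$$

*Proof of Theorem 1(c).* By Lemma 2.1 we may assume that $\eta$ is small. Put $\sigma=\psi''(\rho_0)$ and $\chi=-\psi'''(\rho_0)$. For $|s|\le C\eta$,
$$M_u(\rho_0+s)-M_u(\rho_0)=-\sigma xs+\chi\bar rs^2+O(r\eta^4),\qquad M_N(\rho_0+s)-g(N)=\chi ns^2(1+O(\eta^2)).$$
The defining equations imply
$$M_u(\alpha)=M_u(\beta),\qquad M_N(\gamma)-g(N)=M_u(\gamma)-2M_u(\alpha)+M_u(\beta).$$
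Hence, up to factors $1+O(\eta^2)$,
$$3\theta-2\theta_0=\frac{\sigma x}{\chi\bar r},\qquad \theta_0=\theta\sqrt{2\bar r/n}.$$
To the same precision, (4) gives
$$I=\chi\bar r\theta^3-\tfrac13\chi n\theta_0^3=\tfrac13\chi\bar r\theta^3\big(3-\sqrt{8\bar r/n}\big).$$
Substituting the value of $\theta$ gives (2). ∎

## 3. Boundary models

### 3.1 Standard facts

Place weights $X_i$ at $(i,0)$ and $Y_j$ at $(0,j)$, for $i,j\ge1$. For $z\ge(1,1)$ set
$$F^S(z)=\bigoplus_i\big[X_1+\dots+X_i+G((i,1)\to z)\big],\qquad F^W(z)=\bigoplus_j\big[Y_1+\dots+Y_j+G((1,j)\to z)\big],$$
and $F=F^S\oplus F^W$. On the axes, $F$ is the partial sum of the boundary weights, with $F(0)=0$. Under $\mathbb P^{a,b}$ all weights are independent, with $X_i\sim\nu_a$, $Y_j\sim\nu_{\mu-b}$ and $\omega_z\sim\nu_\mu$.

The *box* $w$ is $[1,w_1]\times[1,w_2]$. Its *outputs* are the increments
$$X_i'=F(i,w_2)-F(i-1,w_2),\qquad Y_j'=F(w_1,j)-F(w_1,j-1),$$
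together with the dual weights $\check\omega_z$, for $z$ in the box, defined by
$$-F(z-e_1-e_2)=\check\omega_z+\big[(-F(z-e_1))\oplus(-F(z-e_2))\big]. \tag{5}$$

We use two results from [BCS, Se2] for LPP and [Se1] for the polymer.

* **Burke property.** Under $\mathbb P^{\rho,\rho}$, the outputs $(X',Y',\check\omega)$ of a box have the same joint law as its inputs $(X,Y,\omega)$. In particular $\mathbb E^{\rho,\rho}F(w)=M_w(\rho)$.
* **Variance.** Uniformly for $\rho$ and $w_1/w_2$ in compact sets,
$$\mathrm{Var}^{\rho,\rho}F(w)\le CV,\qquad V:=|w|^{2/3}+|w|\,|\rho-\rho_w|. \tag{6}$$

The bound (6) is usually stated within bounded distance of the ray $\{w:\rho_w=\rho\}$. The general case follows by moving along a row, where the increments are i.i.d.

**Lemma 3.1.** In the setting of (6), let $\delta\ge2$. Each of the following has $\mathbb P^{\rho,\rho}$-probability at least $1-CV/\delta^2$.

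1. $F^S(w)\vee F^W(w)\le M_w(\rho)+\delta$.
2. $F^S(w)\ge M_w(\rho)-\delta$, provided $\rho<\rho_w$ and $M_w(\rho)\ge g(w)+2\delta$.
3. $F^W(w)\ge M_w(\rho)-\delta$, provided $\rho>\rho_w$ and $M_w(\rho)\ge g(w)+2\delta$.

*Proof.* Chebyshev's inequality gives $|F(w)-M_w(\rho)|\le\delta/2$ with the required probability. This proves the first claim.

If $\rho<\rho_w$, then $F^W(w)$ is stochastically smaller than $F(w)$ under $\mathbb P^{\rho_w,\rho_w}$. So $F^W(w)\le g(w)+\delta\le M_w(\rho)-\delta$ with the required probability. Since $F^S\vee F^W\ge F-\log2$, the second claim follows. The third is symmetric. ∎

**Lemma 3.2 (crossing).** Let $T(z)=\bigoplus_y[c_y+G(y\to z)]$, where every source $y$ is weakly north-west of $o$. If $z,z'\ge o$ and $z$ is weakly north-west of $z'$, then, when the terms are finite,
$$T(z')-T(z)\le G(o\to z')-G(o\to z).$$
The inequality is reversed if every source is weakly south-east of $o$.

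*Proof.* In the first case, any two paths $y\to z'$ and $o\to z$ meet. Exchanging their tails at the first meeting point is a weight-preserving injection. Therefore
$$G(y\to z')+G(o\to z)\le G(y\to z)+G(o\to z').$$
Add $c_y$ and take $\bigoplus_y$. The second case is symmetric. ∎

### 3.2 The tilted model

Let $\check G$ denote passage times in the weights $\check\omega$. The following deterministic identity is a case of the invariance in [NY, DOV].

**Lemma 3.3.** For the box $w$,
$$F^S(l,w_2)=\bigoplus_{i\le l}\big[\check G(i,w_2)+X_i'+\dots+X_l'\big]\qquad(1\le l\le w_1),$$
$$F^W(w_1,l)=\bigoplus_{j\le l}\big[\check G(w_1,j)+Y_j'+\dots+Y_l'\big]\qquad(1\le l\le w_2).$$

*Proof.* Consider the polymer. At one site, let $\mathsf x,\mathsf y,\mathsf w$ be the exponentials of the south increment of $F$, its west increment, and the bulk weight. The exponentials of the north increment, east increment and dual weight are
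$$\mathsf x'=\mathsf w\frac{\mathsf x+\mathsf y}{\mathsf y},\qquad\mathsf y'=\mathsf w\frac{\mathsf x+\mathsf y}{\mathsf x},\qquad\check{\mathsf w}=\frac{\mathsf x\mathsf y}{\mathsf x+\mathsf y}.$$
Direct multiplication shows that
$$\begin{pmatrix}\mathsf x&\mathsf x\mathsf w\\0&\mathsf w\end{pmatrix}\begin{pmatrix}1&0\\-1/\mathsf y'&1\end{pmatrix}=\begin{pmatrix}1&0\\-1/\mathsf y&1\end{pmatrix}\begin{pmatrix}\check{\mathsf w}&\check{\mathsf w}\mathsf x'\\0&\mathsf x'\end{pmatrix}.$$
Chain this identity over columns $k,\dots,l$ of one row and compare upper-right entries:
$$\sum_{i=k}^l\mathsf x_k\cdots\mathsf x_i\,\mathsf w_i\cdots\mathsf w_l=\sum_{i=k}^l\check{\mathsf w}_k\cdots\check{\mathsf w}_i\,\mathsf x_i'\cdots\mathsf x_l' .$$
So the adjacent rows $(\mathsf x,\mathsf w)$ can be replaced by $(\check{\mathsf w},\mathsf x')$ without changing the total weight between any entry column and any exit column. Doing this for rows $1,\dots,w_2$ in turn proves the first formula. The second is its transpose.

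Both sides are subtraction-free rational functions of the exponentiated inputs. The LPP identities therefore follow by the zero-temperature limit. ∎

**Lemma 3.4.** For $a,b\in(0,\mu)$, the formula
$$\frac{d\tilde{\mathbb P}^{a,b}_w}{d\mathbb P^{a,b}}=\exp\Big((a-b)F(w)-\int_b^aM_w\Big) \tag{7}$$
defines a probability measure. Under it, the outputs of the box $w$ are independent, with $X_i'\sim\nu_b$, $Y_j'\sim\nu_{\mu-a}$ and $\check\omega_z\sim\nu_\mu$. Weights that are not inputs of the box keep their law and are independent of these outputs. Moreover:

1. The family $(F^S(l,w_2))_{l\le w_1}$ has the same law as under $\mathbb P^{b,b}$.
2. The family $(F^W(w+ie_1))_{i\ge0}$ has the same law as under $\mathbb P^{a,a}$. The increments of $i\mapsto F(w+ie_1)$, $i\ge0$, are i.i.d. $\nu_a$.
3. The increments of $j\mapsto F(w+je_2)$, $j\ge0$, are i.i.d. $\nu_{\mu-b}$ and independent of $(F^W(w+ie_1))_{i\ge0}$.

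*Proof.* We have $F(w)=\sum_{i\le w_1}X_i+\sum_{j\le w_2}Y_j'$ and
$$\int_b^aM_w=-w_1[\psi(a)-\psi(b)]+w_2[\psi(\mu-a)-\psi(\mu-b)].$$
Hence, on the inputs of the box, $\tilde{\mathbb P}^{a,b}_w$ has density $\prod_j\frac{d\nu_{\mu-a}}{d\nu_{\mu-b}}(Y_j')$ with respect to $\mathbb P^{b,b}$. The Burke property now gives the total mass and the law of the outputs.

By Lemma 3.3, the family in 1 is a function of $(\check\omega,X')$. Likewise, $(F^W(w+ie_1))_{i\ge0}$ is a function of $(\check\omega,Y')$ and the bulk weights to the right of the box. This identifies the laws of both families.

The strip to the right of the box has south weights $\nu_a$ and west weights $Y'\sim\nu_{\mu-a}$. The strip above the box has south weights $X'\sim\nu_b$ and west weights $\nu_{\mu-b}$. The Burke property in these strips gives the laws of the increments. The vertical increments depend only on $X'$ and on weights above row $w_2$, which gives the independence. ∎

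## 4. The upper bound

Put $\tau=t^{\kappa-1}$ and $k=2\lceil n^{2/3}\tau/t\rceil$. Then $k\le Cn^{5/6}$. The next lemma is proved in Section 6.

**Lemma 4.1.** There is $C_1$ such that
$$\mathbb P\big(G(n,n-k)<(2n-k)\phi_0-C_1\tau n^{1/3}\big)\le e^{-I}.$$

We also use the following consequence of the Harris inequality. Let $U,U'$ be increasing functions of independent variables, with $\mathbb P(U'\le s)\ge\frac12$. Then for $\lambda\ge0$,
$$\mathbb E\,e^{-\lambda(U\vee s)}\le2\,\mathbb E\big[e^{-\lambda(U\vee s)};\,U'\le s\big]\le2^{1+\lambda}\,\mathbb E\,e^{-\lambda(U\oplus U')}. \tag{8}$$

*Proof of Theorem 1(b).* Rotate the square by $180^\circ$. The box $u$ becomes $\Lambda=v+[1,m]\times[1,r]$, and $\{Z>m\}$ becomes the event that the path enters $\Lambda$ from the west. For a function $T$ set
$$A(T)=\bigoplus_{j=1}^r\big[T(v+je_2)+G(v+(1,j)\to N)\big],\qquad B(T)=\bigoplus_{i=1}^m\big[T(v+ie_1)+G(v+(i,1)\to N)\big].$$
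Then $D=A(G)-B(G)$.

Define $s=g(N)+\tau n^{1/3}$, and define $s_0$ by $e^{\theta s_0}=2\exp\int_\alpha^\beta M_u$. Then
$$s_0\le h+\theta^{-1}\log2\le M_u(\rho_0)+Cr^{1/3}.$$
When the west weights have law $\nu_{\mu-\alpha}$, formula (7) with $(a,b)=(\beta,\alpha)$ and Markov's inequality give
$$\mathbb E\,e^{\theta F^W(u)}\le\exp\int_\alpha^\beta M_u,\qquad\mathbb P(F^W(u)\le s_0)\ge\tfrac12 . \tag{9}$$

Finally, put
$$\mathcal A(T)=A(T)\oplus(s_0+T(v)),\qquad\mathcal B(T)=B(T)\oplus(s_0+T(v)).$$
These functionals are increasing, preserve $\oplus$, and commute with adding a constant to $T$.

**Step 1: adding a west boundary.** Work under $\mathbb P^{\alpha,\gamma}$. Lemma 3.2 gives
$$A(F^W)-F^W(v)\ge A(G)-G(v),\qquad B(F^W)-F^W(v)\le B(G)-G(v).$$
Thus $D\le A(F^W)-B(F^W)$. Since $y\mapsto y\oplus c$ is nondecreasing and $1$-Lipschitz,
$$D\wedge0\le\big(\mathcal A(F^W)-\mathcal B(F^W)\big)\wedge0=\mathcal A(F^W)-\big(\mathcal A(F^W)\vee\mathcal B(F^W)\big). \tag{10}$$

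Consider the events
$$\mathcal G=\{G((1,k+1)\to N)\ge(2n-k)\phi_0-C_1\tau n^{1/3}\},$$
$$\mathcal E=\{Y_1+\dots+Y_{k+1}\ge k\phi_0+(C_1+2)\tau n^{1/3}\}.$$
By Lemma 4.1, $\mathbb P(\mathcal G^c)\le e^{-I}$.

We also have $\mathbb P^{\alpha,\gamma}(\mathcal E)\ge e^{-Ct\tau}$. To see this, give $Y_1,\dots,Y_{k+1}$ the law $\nu_\rho$, where $\phi(\rho)=\phi_0+C'tn^{-1/3}$. For large $C'$, Chebyshev's inequality shows that $\mathcal E$ then has probability at least $\frac12$. By Lemma 2.1, $|\rho-(\mu-\gamma)|\le Ctn^{-1/3}$, so this change of measure has relative entropy at most $Ckt^2n^{-2/3}\le Ct\tau$. The entropy inequality gives the claim.

On $\mathcal G\cap\mathcal E$ we have $A(F^W)\oplus B(F^W)=F^W(N)\ge s+\log2$, so the maximum in (10) is at least $s$. The event $\mathcal E$ is independent of the bulk weights. Therefore
$$\mathbb E\,e^{\theta(D\wedge0)}\le e^{-I}+e^{Ct\tau}J,\qquad J:=\mathbb E^{\alpha,\gamma}\Big[e^{\theta\mathcal A(F^W)}e^{-\theta(\mathcal B(F^W)\vee s)}\Big].$$
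Since $t\tau=t^\kappa$, it remains to prove $J\le Ce^{-I}$.

**Step 2: decoupling.** Let $\mathsf a(T)$ and $\mathsf b(T)$ be the expectations of $e^{\theta\mathcal A(T)}$ and $e^{-\theta(\mathcal B(T)\vee s)}$ over the weights in $\Lambda$ alone. The Harris inequality in these weights, and $F^W\le F$, give
$$J\le\mathbb E^{\alpha,\gamma}\big[e^{\theta F(v)}\,\mathsf a(F-F(v))\,\mathsf b(F^W)\big].$$
Now pass to $\tilde{\mathbb P}^{\alpha,\gamma}_v$. By Lemma 3.4, the last two factors become independent.

Under this measure, $A(F-F(v))$ is distributed as $F^W(u)$ with west weights $\nu_{\mu-\gamma}$. These weights are stochastically smaller than those in (9), so $\mathsf a(F-F(v))$ has mean at most $C\exp\int_\alpha^\beta M_u$. The profile $(F^W(v+ie_1))_{i\ge0}$ has the law produced by west weights $\nu_{\mu-\alpha}$, which is its law under $\mathbb P^{\rho_0,\alpha}$. Using $\theta=\theta_0+\theta_1$, we obtain
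$$J\le C\exp\Big(\int_\gamma^\alpha M_v+\int_\alpha^\beta M_u-\theta_0s\Big)\;\mathbb E^{\rho_0,\alpha}e^{-\theta_1(\mathcal B(F^W)\vee s)}. \tag{11}$$

**Step 3: the negative moment.** We first check that $\mathbb P^{\rho_0,\alpha}(\mathcal B(F^S)\le s)\ge\frac12$. This event does not involve the west weights, so we may compute under $\mathbb P^{\rho_0,\rho_0}$. We have
$$\mathcal B(F^S)\le F(N)\oplus(s_0+F(v)).$$
Both terms on the right have mean at most $g(N)+Cr^{1/3}$, and by (6) both have variance at most $Ctn^{2/3}$. Since $s-g(N)\ge tn^{1/3}$, Chebyshev's inequality proves the claim.

Apply (8) with $U=\mathcal B(F^W)$ and $U'=\mathcal B(F^S)$. Then write $\mathcal B(F)=F(v)+\mathcal B(F-F(v))$ and use part 2 of Lemma 3.4:
$$\mathbb E^{\rho_0,\alpha}e^{-\theta_1(\mathcal B(F^W)\vee s)}\le C\,\mathbb E^{\rho_0,\alpha}e^{-\theta_1\mathcal B(F)}=C\exp\Big(-\int_{\rho_0}^\alpha M_v\Big)\,\mathbb E^{\rho_0,\alpha}e^{-\theta_1(F^S(u)\oplus s_0)}.$$
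By (9) we may apply (8) again, with $U=F^S(u)$, $U'=F^W(u)$ and threshold $s_0$. So the last expectation is at most
$$C\,\mathbb E^{\rho_0,\alpha}e^{-\theta_1F(u)}=C\exp\Big(-\int_{\rho_0}^\alpha M_u\Big).$$
Substitute into (11) and use $s\ge g(N)$ and (4):
$$J\le C\exp\Big(\int_\gamma^{\rho_0}M_v+\int_\alpha^\beta M_u-\int_{\rho_0}^\alpha M_u-\theta_0g(N)\Big)=Ce^{-I}.\qquad∎$$

## 5. The lower bound

We choose constants $K_0,K_1\ge1$, $c_0\le1$ and $t_0$, in this order. Let
$$K_0tr^{1/3}\le\Delta\le c_0t^2r^{1/3}=c_0r\eta^2 .$$
In particular $t^2\le\eta\Delta$. We prove
$$\mathbb P(D>\Delta)\ge\exp(-I-C\eta\Delta). \tag{12}$$
Taking $\Delta=\max(d,K_0tr^{1/3})$ then gives Theorem 1(a).

In this section $k=\lceil K_1\Delta/\eta\rceil$, and $c_0$ is small enough that $k\le\min(x,r/2)$. Set
$$m'=m+k,\quad x'=x+k,\quad u'=(m',r),\quad v'=(n+1-m',n-r),\quad h'=M_{u'}(\alpha).$$

For real $j\in[0,x']$ let $\rho(j)=\min(\alpha,\rho_{u'-je_1})$, and for $j\ge x'$ let $\rho(j)=\rho_0$. This function decreases continuously from $\alpha$ to $\rho_0$. Define
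$$\ell(j)=\int_0^j\phi(\rho(i))\,di=h'-M_{u'-je_1}(\rho(j)). \tag{13}$$
The second equality follows by differentiation: on each of three intervals, $\rho(j)$ is either constant or the minimizer of $M_{u'-je_1}$.

We have $H(m')-H(m'-j)=L_j-U_j$, where
$$L_j=G(u')-G(u'-je_1),\qquad U_j=G((m'-j,r+1)\to N)-G((m',r+1)\to N).$$
The families $L$ and $U$ are independent. We force them to lie on opposite sides of a common curve.

**Proposition 5.1.** For large $K_0$ there is $C_2$, independent of $K_1$, such that
$$\mathbb P\big(L_j\ge\ell(j)+jr^{-1/3}-C_2\Delta\ \text{ for all }0\le j<m'\big)\ge\exp\Big(-\int_\alpha^\beta(h-M_u)-C\eta\Delta\Big).$$

**Proposition 5.2.** For large $K_1$,
$$\mathbb P\big(U_j\le\ell(j)+jr^{-1/3}-(C_2+2)\Delta\ \text{ for all }k\le j<m'\big)$$
$$\ge\exp\Big(-\int_{\rho_0}^\alpha(M_u-h)-\int_\gamma^{\rho_0}(g(N)-h-M_v)-C\eta\Delta\Big).$$

When both events occur, $H(m')\ge H(i)+2\Delta$ for every $i\le m$. Hence $D\ge2\Delta-\log m>\Delta$. The three integrals add up to $I$, so (12) follows.

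Both proofs use a standard maximal inequality. Let $S_j$ be the centered partial sums, or their negatives, of independent variables with laws $\nu_{\rho_i}$, where the $\rho_i$ lie in a compact subset of $(0,\infty)$. For small $c$, the process $\exp(cr^{-1/3}(S_j-jr^{-1/3}))$ is a supermartingale. Therefore
$$\mathbb P\big(\exists j:\ S_j>\Delta+jr^{-1/3}\big)\le e^{-c\Delta r^{-1/3}}\le e^{-cK_0t}. \tag{14}$$

### 5.1 Proof of Proposition 5.1

**The tilt.** Choose $\beta'>\rho_{u'}$ with $M_{u'}(\beta')=h'+3\Delta$. Since $\rho_{u'}-\alpha\asymp\eta$, (3) gives $\beta'-\alpha\asymp\eta$. Put
$$p=\Big\lceil\frac{6\Delta}{\phi(\alpha)-\phi(\beta')}\Big\rceil,\qquad w=u'+pe_1 .$$
Then $p\le C\Delta/\eta\le Cx$ and $M_w(\beta')\le M_w(\alpha)-3\Delta$.

Work under $\tilde{\mathbb P}^{\beta',\alpha}_w$. The function $F_*(z)=F(z+pe_1)-F(pe_1)$ is a boundary model on the box $u'$, and its outputs are among those of the box $w$. By Lemmas 3.3 and 3.4, $F_*^S(u')$ has the law of $F^S(u')$ under $\mathbb P^{\alpha,\alpha}$. Similarly, $F_*^W(u')$ has the law of $F^W(u')$ under $\mathbb P^{\beta',\beta'}$.

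Define $\rho_-$ by $\phi(\rho_-)=\phi_0+2r^{-1/3}$. Let $\mathcal R$ be an $r^{-1/3}$-dense subset of $[\rho_-,\alpha]$ that contains both endpoints and has at most $Ct$ elements.

**A likely event.** We claim that, with probability at least $\frac12$,
$$|F^S(w)-M_w(\alpha)|\le\Delta,\qquad F^W(w)\le M_w(\alpha)-2\Delta, \tag{15}$$
$$F_*^S(u')\le h'+\Delta,\qquad F_*^W(u')\ge h'+2\Delta, \tag{16}$$
$$F^S(w-je_1)\le M_{w-je_1}(\rho)+2\Delta+jr^{-1/3}\qquad(0\le j<m',\ \rho\in\mathcal R). \tag{17}$$
For all parameters involved, $V\le Cx$ in (6), and $x/\Delta^2\le1/(K_0^2t)$. By Lemmas 3.4 and 3.1, (15) and (16) fail with probability at most $C/(K_0^2t)$.

For $\rho\le\alpha$, part 1 of Lemma 3.4 shows that the profile in (17) is stochastically dominated by $(F(w-je_1))_j$ under $\mathbb P^{\rho,\rho}$. Apply Chebyshev's inequality to $F(w)$, and (14) to the increments along the row. Thus (17) fails for a given $\rho$ with probability at most $C/(K_0^2t)+e^{-cK_0t}$. A union bound over $\mathcal R$ proves the claim when $K_0$ is large.

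**Consequence for $L$.** Assume (15)–(17). Let
$$T(z)=\bigoplus_{i\le p}\big[X_1+\dots+X_i+G((i,1)\to z)\big].$$
Then
$$F(w)=F^W(w)\oplus T(w)\oplus\big[F(pe_1)+F_*^S(u')\big].$$
By (15) and (16), the first and third terms are at most $F(w)-\Delta$. Hence $T(w)\ge F(w)-1\ge M_w(\alpha)-2\Delta$.

Apply Lemma 3.2 with $o=(p+1,1)$, and use $T\le F^S$, (17) and $p\eta\le C\Delta$. For every $\rho\in\mathcal R$,
$$G(o\to w)-G(o\to w-je_1)\ge T(w)-T(w-je_1)\ge h'-M_{u'-je_1}(\rho)-jr^{-1/3}-C\Delta. \tag{18}$$
The left side is a translate of $L_j$. We now choose $\rho$ according to $j$.

* If $j\le x'$, take $\rho\in\mathcal R$ nearest to $\rho(j)$. By (3) and (13), $h'-M_{u'-je_1}(\rho)\ge\ell(j)-Cr^{1/3}$.
* If $j>x'$, take $\rho=\rho_-$. Since $u'-x'e_1=(r,r)$, we get $h'-M_{u'-je_1}(\rho_-)\ge\ell(j)+2(j-x')r^{-1/3}-Cr^{1/3}$.

As $x'r^{-1/3}\le2\Delta$, in both cases (18) is at least $\ell(j)+jr^{-1/3}-C_2\Delta$. So far $k$ has entered only through $k\le x$, so $C_2$ does not depend on $K_1$.

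**The cost.** On (15) we have $F(w)\le M_w(\alpha)+2\Delta$. By (7), the untilted probability of (15)–(17) is therefore at least
$$\tfrac12\exp\Big(-\int_\alpha^{\beta'}\big(M_w(\alpha)+2\Delta-M_w(\rho)\big)\,d\rho\Big).$$
The integrand is at most $h-M_u(\rho)+C\Delta$, because $(k+p)\eta\le C\Delta$. Finally, $\int_\alpha^{b}(h-M_u)$ is maximal over $b\ge\alpha$ at $b=\beta$. ∎

### 5.2 Proof of Proposition 5.2

After rotating the square, $U_j=G(v'+je_1)-G(v')$.

**Parameters.** For integers $j\ge1$ let $\rho_j=\rho(j)+\eta\mathbf 1_{j\le k}$. Then $\rho_j\ge\rho_0$, with equality for $j\ge x'$. Put
$$\Gamma=\sum_{j\le k}\big[\phi(\rho(j))-\phi(\rho_j)\big]\asymp K_1\Delta,$$
and fix $K_1$ so that $\Gamma\ge(C_2+4)\Delta$. Since $\phi(\rho(\cdot))$ is bounded and monotone,
$$\sum_{i\le j}\phi(\rho_i)=\ell(j)-\Gamma+O(1)\qquad(j\ge k). \tag{19}$$

Let $\Delta'=\Delta+tn^{1/3}$, and choose $\gamma'<\rho_{v'}\le\rho_0$ with
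$$M_{v'}(\gamma')=g(N)-h'+\Gamma+4\Delta'. \tag{20}$$
To see that this is possible, note that $u'+v'=N+e_1$. The right side of (20) therefore exceeds $g(v')$ by
$$[M_{u'}(\rho_0)-h']+[M_{v'}(\rho_0)-g(v')]-\phi_0+\Gamma+4\Delta'.$$
Both brackets lie in $[0,Cr\eta^2]$, so this excess lies in $[2\Delta',Ct^2n^{1/3}]$. Thus $\gamma'$ exists, and (3) gives
$$\rho_0-\gamma'\le Ctn^{-1/3}\le C\eta,\qquad(\rho_0-\gamma')\Delta'\le C\eta\Delta. \tag{21}$$

**Two tilts.** Put $v_0=(n-r,n-r)=v'+(x'-1)e_1$ and
$$\xi_j=F(v'+je_1)-F(v'+(j-1)e_1)\qquad(j\ge1).$$
Under $\tilde{\mathbb P}^{\rho_0,\gamma'}_{v'}$, the $\xi_j$ are i.i.d. $\nu_{\rho_0}$. By Lemma 3.4 and the Burke property to the right of the box $v'$, the outputs of the larger box $v_0$ are independent. They have their $\mathbb P^{\rho_0,\rho_0}$ laws, except that $X_i'\sim\nu_{\gamma'}$ for $i\le v_1'$. The remaining north outputs are $\xi_1,\dots,\xi_{x'-1}$.

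Let $\hat{\mathbb P}$ be $\tilde{\mathbb P}^{\rho_0,\gamma'}_{v'}$ reweighted by
$$W=\prod_{j<x'}\frac{d\nu_{\rho_j}}{d\nu_{\rho_0}}(\xi_j).$$
Under $\hat{\mathbb P}$, the $\xi_j$ are independent with laws $\nu_{\rho_j}$, and the other outputs keep their law. Write $S_j=\sum_{i\le j}(\xi_i-\phi(\rho_i))$.

**A likely event.** We claim that, with $\hat{\mathbb P}$-probability at least $1-C/t$,
$$S_j\le\Delta+jr^{-1/3}\ \text{ for all }j,\qquad S_{x'-1}\ge-\Delta, \tag{22}$$
$$|F^S(v')-M_{v'}(\gamma')|\le\Delta', \tag{23}$$
$$F^W(v')+\xi_1+\dots+\xi_{x'-1}\le g(v_0)+\Delta', \tag{24}$$
$$\log W\le\hat{\mathbb E}\log W+t^2. \tag{25}$$
For (22), use (14) and Chebyshev's inequality. For (25), note that $\log W$ has variance at most $Cx\eta^2=Ct^3$. By Lemma 3.3, $F^S(v')$ has its $\mathbb P^{\gamma',\gamma'}$ law, so (23) follows from Lemma 3.1 with $V\le Ctn^{2/3}$.

By Lemma 3.3, the left side of (24) equals
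$$\bigoplus_{j\le v_2'}\big[\check G(v_1',j)+F(v_0)-F(v_1',j-1)\big].$$
Regard this as a function of the outputs of the box $v_0$. By the backward recursion (5), it is nondecreasing in $\xi_1,\dots,\xi_{x'-1}$ and does not involve $X_i'$ for $i\le v_1'$. Since $\rho_j\ge\rho_0$, it is stochastically smaller under $\hat{\mathbb P}$ than under $\mathbb P^{\rho_0,\rho_0}$. It is always at most $F(v_0)$, so (6) gives (24). This proves the claim.

**Consequence for $U$.** Assume (22)–(25). By (13), $\ell(x')=h'-g(r,r)$, and $g(v_0)+g(r,r)=g(N)$. Hence (19), (22) and (24) give
$$F^W(v')\le g(N)-h'+\Gamma+3\Delta'.$$
By (20) and (23), the right side is at most $F^S(v')$. So $F^S(v')\ge F(v')-\log2$. Lemma 3.2 now gives, for $j\ge k$,
$$U_j\le F^S(v'+je_1)-F^S(v')\le\xi_1+\dots+\xi_j+\log2\le\ell(j)+jr^{-1/3}-(C_2+2)\Delta .$$

**The cost.** It remains to bound, on (22)–(25),
$$\log\frac{d\hat{\mathbb P}}{d\mathbb P^{\rho_0,\gamma'}}=\int_{\gamma'}^{\rho_0}\big(F(v')-M_{v'}(\rho)\big)\,d\rho+\log W .$$
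We have $F(v')\le g(N)-h'+C\Delta'$. For $\rho\in[\gamma',\rho_0]$,
$$h'+M_{v'}(\rho)=h+M_v(\rho)+k\big(\phi(\alpha)-\phi(\rho)\big)+\phi(\rho)=h+M_v(\rho)+O(\Delta).$$
The function $g(N)-h-M_v$ is nonnegative on $[\gamma,\rho_0]$ and negative below $\gamma$. By (21), the integral is therefore at most
$$\int_\gamma^{\rho_0}(g(N)-h-M_v)+C\eta\Delta .$$

Next, $\hat{\mathbb E}\log W=\sum_{j<x'}\mathsf k(\rho_j)$, where $\mathsf k(\rho)=\int_{\rho_0}^\rho(\phi(s)-\phi(\rho))\,ds$. On the relevant range, $\mathsf k$ is increasing and $O(\eta^2)$. Thus
$$\hat{\mathbb E}\log W\le\int_0^{x'}\mathsf k(\rho(j))\,dj+Ck\eta^2 .$$
For $s\in(\rho_0,\alpha)$, let $j(s)$ solve $\rho(j)=s$. By Fubini's theorem and (13),
$$\int_0^{x'}\mathsf k(\rho(j))\,dj=\int_{\rho_0}^\alpha\big[j(s)\phi(s)-\ell(j(s))\big]ds=\int_{\rho_0}^\alpha(M_{u'}-h')\le\int_{\rho_0}^\alpha(M_u-h)+Ck\eta^2 .$$
Finally, $k\eta^2+t^2\le C\eta\Delta$, and (22)–(25) hold with $\hat{\mathbb P}$-probability at least $\frac12$. This proves the proposition, and with it Theorem 1(a). ∎

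## 6. Proof of Lemma 4.1

**LPP.** By Johansson's identity [J] and the Laguerre ensemble estimate of Ledoux and Rider [LR],
$$\mathbb P(G(w)\le g(w)-y)\le Ce^{-cy^3/|w|}$$
for $y\ge0$ and $1\le w_1/w_2\le2$. Here $g(n,n-k)\ge(2n-k)\phi_0-Cn^{1/3}$, because $k\le Cn^{2/3}$. Take $y$ to be a large multiple of $tn^{1/3}$ and use $I\le Ct^3$.

**Polymer.** Here $\tau^2=t^3$ and $\tau\le Cn^{1/2}$. We use parallel disjoint strips, as in the zero-temperature arguments of [GH]. Write $\langle a,b\rangle=(a+b,a-b)$. In this proof, free energies omit the weight of the starting point.

We need one estimate of Basu, Seppäläinen and Shen [BSS, §3.3], restated in [Sh2, Proposition 2.6]. Let $l$ be large and $|j|\le l^{2/3}$. Let $G^{\rm in}$ be the free energy of the paths from $0$ to $\langle l,j\rangle$ that stay in the parallelogram with corners $\langle0,\pm l^{2/3}\rangle$ and $\langle l,j\pm l^{2/3}\rangle$. Then
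$$\mathbb P\big(G^{\rm in}\le2l\phi_0-yl^{1/3}\big)\le Ce^{-cy}\qquad(y\ge0). \tag{26}$$

*Chains.* Let $a,b,q$ be integers with $a/q\ge l_1$, a large constant, and $|b|\le\frac12q^{1/3}a^{2/3}$. Concatenate $q$ such parallelograms through the points $\langle\lfloor ia/q\rfloor,\lfloor ib/q\rfloor\rangle$, $0\le i\le q$. The resulting paths stay within $2(a/q)^{2/3}$ of the straight segment, measured in the second bracket coordinate. Their free energy $G^{(q)}$ is a sum of $q$ independent terms satisfying (26). The Chernoff bound gives, for all large $\lambda$,
$$\mathbb P\big(G^{(q)}\le2a\phi_0-\lambda q^{2/3}a^{1/3}\big)\le e^{-c\lambda q}. \tag{27}$$

*Routes.* Put $a_1=\lceil n/\tau\rceil$ and $a_2=n-1-k/2-2a_1\asymp n$. For $1\le i\le\lceil\sqrt\tau\rceil$ put $b_i=i\lceil5n^{2/3}/\tau\rceil$. Then
$$b_i\le Cn^{2/3}\tau^{-1/2}\le\min\big(a_1,\tfrac12n^{2/3}\big).$$
Route $i$ from $(1,1)$ to $(n,n-k)$ consists of three pieces, with displacements
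$$\langle a_1,b_i\rangle,\qquad\langle a_2,k/2\rangle,\qquad\langle a_1,-b_i\rangle .$$
Call a piece with displacement $\langle a,b\rangle$ *bad* if its free energy, restricted as described below, is less than $2a\phi_0-2\lambda\tau n^{1/3}$.

For the middle pieces use chains with $q=\lceil\tau^{3/2}\rceil$. The hypotheses of (27) hold because $a_2/q\ge cn^{1/4}$ and $k\le C\tau^{1/3}n^{2/3}$. These chains are disjoint, hence independent. So all the middle pieces are bad with probability at most $e^{-c\lambda\tau^2}$.

For an outer piece let $q=\lceil\tau^2\rceil$. There are two cases.

* If $a_1/q\ge l_1$, use a chain. By (27), it is bad with probability at most $e^{-c\lambda\tau^2}$.
* Otherwise $n\le C\tau^3$, so $a_1\le Cn^{2/3}\le C\tau n^{1/3}$. Use a single fixed path. The weights have sub-Gaussian lower tails, because
$$\log\mathbb Ee^{-y\omega}=\psi(\mu+y)-\psi(\mu)\le y\psi'(\mu)+\tfrac12y^2\psi''(\mu)\qquad(y\ge0).$$
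For large $\lambda$, the path is therefore bad with probability at most $\exp(-c\lambda^2\tau^2n^{2/3}/a_1)\le e^{-c\lambda\tau^2}$.

The same bound holds for the probability that $\omega_{(1,1)}<-\lambda\tau n^{1/3}$.

Thus, outside an event of probability $C\sqrt\tau\,e^{-c\lambda t^3}$, the first weight is at least $-\lambda\tau n^{1/3}$ and some route has no bad piece. In that case
$$G(n,n-k)\ge(2n-k)\phi_0-8\lambda\tau n^{1/3}.$$
Since $I\le Ct^3$, a large constant $\lambda$ completes the proof. ∎
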